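\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\KK{\mathbb{K}}
\newcommand\al\alpha
\newcommand\be\beta
\newcommand\de\delta
\newcommand\ep\varepsilon
\newcommand\la\lambda
\newcommand\si\sigma
\newcommand\iy\infty
\newcommand\wt\widetilde

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\Proof{\noindent{\bf Proof}\quad}

\begin{document}
\title{Classification of the orthogonal polynomials $P_n(x)$\\
for which the polynomials $P_n(q^nx)$ are orthogonal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $q>0$, $q\ne1$, all systems of orthogonal polynomials $P_n(x)$ are
determined for which the $P_n(q^nx)$ are again orthogonal. This solves a
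problem which Al-Salam \& Ismail (1983) settled for symmetric systems and
which is listed as open in Ismail's book. There are exactly five
two-parameter families, with explicit recurrence coefficients. Four of them
contain no symmetric system. We also allow complex coefficients and replace
$q^n$ by any strictly monotone sequence. That sequence is then forced to be
eventually geometric, and all but finitely many of the polynomials are given
by an explicit generating function.
\end{abstract}

\section{Introduction}
A system of orthogonal polynomials remains orthogonal if all its members are
dilated by the same factor. When does it remain orthogonal if the polynomial
of degree $n$ is dilated by $q^n$? Al-Salam \& Ismail \cite{AI} met this
property in their study of the polynomials associated with the
Rogers--Ramanujan continued fraction, and they answered the question under the
assumption $P_n(-x)=(-1)^nP_n(x)$; see also \cite[\S20.5]{I}. The question
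without this assumption is one of the open characterization problems in Ismail
\cite[\S24.7]{I}. See Al-Salam \cite{A} for the history of problems of this
kind, and Castillo, Mbouna \& Petronilho \cite{CMP} for another problem from
the same list. We know of no earlier result on the present problem beyond the
symmetric case.

The answer, for positive measures and $q>0$, is given in Theorem \ref{main}.
One family of solutions is easily guessed: its recurrence coefficients are
geometric sequences, as in \cite{AI}. There are four further families, in which
some of the first coefficients are changed. The five families are the cases
$m=0,\ldots,4$ of a construction which makes sense for each integer $m\ge0$.
Theorem \ref{tail} says that this construction accounts for all solutions,
even with complex coefficients and with arbitrary monotone dilations.

The proof works with the columns of the lower triangular matrix which expresses
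the $P_n$ in monomials. Consecutive columns are linked by two different
tridiagonal operators. If these are incompatible, then a certain second order
difference system has a first order factor. This is excluded because a rational
function would have to have degree $-\frac12$. The last step adapts the familiar
irreducibility argument by a fractional slope of a Newton polygon; see
\cite{PS} for the background.

Section \ref{prelim} introduces the polynomials from which the solutions are
built. The results are stated in Section \ref{results}, which closes with some
questions that are left open. Theorem \ref{tail} is proved in Section
\ref{rigid}. The five families are constructed in Section \ref{five}, and the
cases $m\ge5$ are ruled out in Section \ref{exclude}. The last two sections need
only the statement of Theorem \ref{tail}, so they can be read before Section
\ref{rigid}.

\section{Preliminaries}
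\label{prelim}
Consider monic polynomials $P_n$ with $P_{-1}=0$, $P_0=1$ and
\begin{equation}
xP_n(x)=P_{n+1}(x)+b_nP_n(x)+c_nP_{n-1}(x)\qquad(n\ge0).
\label{rec}
\end{equation}
We call them {\em formally orthogonal} if $b_n,c_n\in\CC$ and $c_n\ne0$
($n\ge1$), and {\em orthogonal} if the $b_n$ are real and $c_n>0$ ($n\ge1$).
The same words are used for other normalizations of the $P_n$. By Favard's
theorem the second notion means orthogonality for a positive measure on the
real line. It implies
\begin{equation}
P_{n+1}'(0)P_n(0)-P_n'(0)P_{n+1}(0)>0,
\label{CD}
\end{equation}
see \cite[Chapter I]{C}. In both cases $-c_nP_{n-1}$ is the remainder of
$P_{n+1}$ on division by $P_n$, and consecutive polynomials have no common zero.

Let $q\in\CC\setminus\{0\}$ not be a root of unity, and write
$(a;q)_m:=\prod_{j=0}^{m-1}(1-aq^j)$. For nonzero $\al,\be$ and an integer
$m\ge0$ put
\[
f(t):=(1+\al t)(1+\be t),\qquad h(t):=(-\be t;q)_m,
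\]
\begin{equation}
g_k(t):=\frac{q^{-\binom k2}\,t^k\,h(q^{-k}t)}
{f(t)f(q^{-1}t)\cdots f(q^{-k}t)}\qquad(k\ge0).
\label{gk}
\end{equation}
For $n\in\ZZ$ let $r_{n,k}$ be the coefficient of $t^n$ in the expansion of
$g_k$ at $0$, minus the coefficient of $t^n$ in its expansion at $\iy$.
Since $g_k$ is $O(t^k)$ at $0$ and $O(t^{m-k-2})$ at $\iy$,
\[
R_n(x)=R_n^{(m)}(x;\al,\be\mid q):=\sum_{k\ge0}r_{n,k}\,x^k\qquad(n\in\ZZ)
\]
is a polynomial of degree at most $\max(n,m-2-n)$. If $n\ge0$ and $2n>m-2$ then
$q^{\binom n2}R_n$ is monic of degree $n$. For $n>m-2$ the expansion at $\iy$
does not contribute.

\begin{proposition}
For all $n\in\ZZ$ we have
\begin{gather}
R_{n+1}(x)+(\al+\be)R_n(x)+\al\be R_{n-1}(x)=q^{-n}xR_n(x),
\label{Rrec}\\
R_n^{(m)}(q^{n-1}x;\al,\be\mid q)=R_n^{(m)}(x;\al,q^m\be\mid q^{-1}).
\label{dual}
\end{gather}
\end{proposition}
\Proof
We have $f(t)g_k(t)=t\,g_{k-1}(t/q)$ for $k\ge1$, while $fg_0=h$ has the same
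expansion at $0$ and at $\iy$. Taking coefficients of $t^{n+1}$ gives
\eqref{Rrec}.

For the parameters on the right of \eqref{dual} the functions $h,f$ become
$\wt h(t)=h(qt)$ and $\wt f(t)=f(t)h(qt)/h(t)$. By telescoping, $g_k$ becomes
\[
\frac{q^{\binom k2}t^k\,h(q^{k+1}t)}{\wt f(t)\cdots\wt f(q^kt)}
=\frac{q^{\binom k2}t^k\,h(t)}{f(t)\cdots f(q^kt)}=q^{-k}g_k(q^kt).
\]
This gives \eqref{dual}.\qed
\medskip

The polynomial $R_n$ is homogeneous of degree $n$ in $(x,\al,\be)$. So in
computations we may take $\al=-1$, $\be=-s$. Then
\begin{equation}
g_k(t)=q^{-\binom k2}\,t^k\,\frac{(sqt;q)_{m-k-1}}{(q^{-k}t;q)_{k+1}}
\qquad(k<m).
\label{gk2}
\end{equation}
For $m\ge2$ and all $n\in\ZZ$ the partial fractions of $g_0$ and $g_1$ yield
\begin{equation}
r_{n,0}=(sq;q)_{m-1},\qquad
r_{n,1}=\frac{(sq;q)_{m-2}-q^{-n}(sq^2;q)_{m-2}}{1-q^{-1}}\,.
\label{low}
\end{equation}

\section{Main results}
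\label{results}
\begin{theorem}
\label{main}
Let $q>0$, $q\ne1$, and let $P_n$ be given by \eqref{rec}. The systems
$\{P_n(x)\}$ and $\{P_n(q^nx)\}$ are both orthogonal if and only if, for some
$\al,\be$ and some $m\in\{0,1,2,3,4\}$,
\begin{equation}
b_n=(\al+\be)\,q^n\quad(n\ge0),\qquad c_n=\al\be\,q^{2n-1}\quad(n\ge1),
\label{geo}
\end{equation}
with the following exceptions, where $s:=\be/\al$.
\begin{align*}
m=0:&\quad\text{none};\\
m=1:&\quad b_0=\al;\\
m=2:&\quad b_0=\al(1-sq),\quad c_1=\al\be q(1-sq);\\
m=3:&\quad b_0=\al(1-sq)(1-sq^2),\quad b_1=\al q(1+s-s^2q^2),\\
&\quad c_1=\al\be q(1-sq)(1-sq^2)^2;\\
m=4:&\quad b_0=\al\,\frac{(1-sq)(1-sq^3)}{1+sq^2}\,,\quad
b_1=\al(1+q)(1-sq^2)-b_0,\\
&\quad c_1=\al\be q\,\frac{(1-sq)(1-sq^3)^3}{(1+sq^2)^2}\,,\quad
c_2=\al\be q^3(1-s^2q^4).
\end{align*}
For $m=0$ the parameters are subject to $\al+\be$ real and $\al\be>0$.
For $m\ge1$ they are real with $s>0$, and for $m\ge2$ moreover
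\begin{equation}
sq<1,\qquad sq^{m-1}<1.
\label{range}
\end{equation}
In each case $P_n$ is a multiple of $R_n^{(m)}(x;\al,\be\mid q)$ for $n\ge1$,
and $\{P_n(q^{n-1}x)\}$ is the system with the same $m$ and with parameters
$(\al,q^m\be,q^{-1})$.
\end{theorem}

Call a sequence $(a_n)$ of nonzero complex numbers {\em strictly monotone} if
the ratios $q_n:=a_{n+1}/a_n$ lie in a subgroup $\Gamma$ of
$\CC\setminus\{0\}$ which has a total order $\prec$, compatible with
multiplication, such that $1\prec q_n$ for all $n$. This covers all strictly
increasing or strictly decreasing positive sequences. It also covers $a_n=q^n$
for every complex $q\ne0$ which is not a root of unity.

\begin{theorem}
\label{tail}
Let $(a_n)$ be strictly monotone and let $\{P_n(x)\}$ and $\{P_n(a_nx)\}$ be
formally orthogonal, with $P_n$ monic. Then $a_{n+1}/a_n$ has a constant value
$q$ for large $n$, and there are nonzero $\al,\be$ and an integer $m\ge0$ such
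that
\[
P_n(x)=q^{\binom n2}R_n^{(m)}(x;\al,\be\mid q)\qquad(n\ge0,\;2n>m-2).
\]
\end{theorem}

\begin{remark}
The five families are disjoint, since the recurrence coefficients of the two
systems determine both $\al\be$ and $q^m\al\be$. A symmetric system has
$\al+\be=0$ and $\al\be>0$, so $\al$ is not real and $m=0$. These are the
Rogers--Ramanujan type polynomials considered in \cite{AI}.
\end{remark}

\begin{remark}
For $m=0$ formula \eqref{dual} has a simple explanation: write $P_n$ as a
tridiagonal determinant and reverse the order of the rows and columns. This
does not carry over to the exceptional coefficients in Theorem \ref{main},
which would be moved to the wrong corner.
\end{remark}

\begin{remark}
Some variants of the problem remain open. For formal orthogonality, or for
$q<0$, Theorem \ref{tail} still applies and leaves finitely many algebraic
conditions on $s$ for each $m\ge5$. We have not solved these, since Section
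\ref{exclude} uses positivity. Nor do we treat roots of unity $q$ or
oscillating sequences $(a_n)$. It would also be interesting to replace the
dilations by affine maps without a common fixed point.
\end{remark}

\section{Computations leading to Theorem \ref{tail}}
\label{rigid}
Write $P_n(x)=\sum_{k\in\ZZ}u_n(k)x^k$. The recurrence for the monic polynomials
$a_n^{-n}P_n(a_nx)$, evaluated at $x/a_n$, takes the form
\begin{equation}
xP_n(x)=q_n^{-n-1}P_{n+1}(q_nx)+\wt b_nP_n(x)
+e_n\,q_{n-1}^{\,n}P_{n-1}(x/q_{n-1})\qquad(n\ge1)
\label{rec2}
\end{equation}
with constants $\wt b_n$ and $e_n\ne0$. Put $X_n(k):=q_n^{k-n-1}$. Then
\eqref{rec} and \eqref{rec2} say that
\begin{align}
u_n(k-1)&=u_{n+1}(k)+b_nu_n(k)+c_nu_{n-1}(k),
\label{I}\\
u_n(k-1)&=X_n(k)u_{n+1}(k)+\wt b_nu_n(k)+e_nX_{n-1}(k)^{-1}u_{n-1}(k).
\label{II}
\end{align}

We work in the ring of exponential polynomials
$F(k)=\sum_{\gamma\in\Gamma}\la_\gamma\gamma^k$ (finite sums). By the
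Vandermonde determinant, if $F$ has at most $T$ terms and vanishes at $T$
consecutive integers, then all $\la_\gamma$ vanish. Let $\deg F$ be the largest
$\gamma$ with $\la_\gamma\ne0$. Degrees will be written additively, with
$\deg 0=-\iy$. The ring is a domain, and $\deg$ extends to its field of
fractions $\KK$. The shift $F^-(k):=F(k-1)$ is an automorphism of $\KK$ which
preserves degrees. By assumption
\[
\ell_n:=\deg X_n>0.
\]

Put $A_n:=1-X_n$, $\de_n:=b_n-\wt b_n$ and $C_n:=c_n-e_nX_{n-1}^{-1}$. Note that
$A_n$ and $C_n$ are nonzero in $\KK$. Define linear forms in a sequence
$v=(v_j)$ by
\begin{align*}
J_nv&:=v_{n+1}+b_nv_n+c_nv_{n-1},\\
D_nv&:=A_nv_{n+1}+\de_nv_n+C_nv_{n-1},\\
\Lambda_nv&:=A_n^-\,J_{n+1}v+\de_n\,J_nv+C_n^-\,J_{n-1}v.
\end{align*}
With their coefficients evaluated at $k$, the forms $D_n$ and $\Lambda_n$
annihilate the column $u(k)$. For $D_n$ subtract \eqref{II} from \eqref{I}.
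For $\Lambda_n$ use this result at $k-1$ and substitute \eqref{I}. Also
\begin{equation}
(u_n(k),u_{n+1}(k))\ne(0,0)\qquad(0\le k\le n).
\label{nonzero}
\end{equation}
Indeed, $A_j(k)\ne0$ for $j\ge k$, so otherwise $u_j(k)=0$ for all $j\ge n$.
Repeated use of \eqref{I} would give $P_j(0)=0$ for all large $j$, which is
impossible.

\begin{lemma}
\label{compat}
For all large $N$ the form $\Lambda_N$ is a $\KK$-linear combination of
$D_{N-1},D_N,D_{N+1}$.
\end{lemma}
\Proof
Suppose it is not. Call $n$ {\em interior} if $|n-N|\le3$. The seven interior
$D_n$ and $\Lambda_N$ are forms in $v_{N-4},\ldots,v_{N+4}$. They are
independent, because $A_n,C_n\ne0$ and $\Lambda_N$ involves only
$v_{N-2},\ldots,v_{N+2}$. Let $v\ne0$ be the vector of signed maximal minors of
their $8\times9$ matrix. It spans the kernel over $\KK$. No two consecutive
entries of $v$ vanish, and the number of terms in each entry is bounded by an
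absolute constant.

For $0\le k\le N$ the vector $v(k)$ is a multiple of
$(u_{N-4}(k),\ldots,u_{N+4}(k))$: either $v(k)=0$, or the matrix has rank $8$ at
$k$ and \eqref{nonzero} applies. By \eqref{I}, for interior $i,j$ the
exponential polynomial $v_j^-J_iv-v_i^-J_jv$ therefore vanishes at
$k=1,\ldots,N$. It has boundedly many terms, so it is zero if $N$ is large. Thus
there is $\xi\in\KK$ such that, for interior $n$,
\begin{equation}
v_{n+1}+c_nv_{n-1}=\xi v_n^--b_nv_n.
\label{v1}
\end{equation}
Put $Y_n:=X_{N-4}\cdots X_{n-1}$ and $\wt v_n:=Y_nv_n$. From \eqref{v1} and
$D_nv=0$ we get
\begin{equation}
\wt v_{n+1}+e_n\wt v_{n-1}=\xi Y_nv_n^--\wt b_n\wt v_n.
\label{v2}
\end{equation}
Let $\rho:=\deg\xi$, $d_n:=\deg v_n$, $L_n:=\deg Y_n$ and
$\wt d_n:=\deg\wt v_n=d_n+L_n$. The $L_n$ increase strictly.

First let $\rho\le0$. Then \eqref{v1} gives
$\max(d_n,d_{n+1})=\max(d_{n-1},d_n)$. So this maximum has a constant value $H$.
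Likewise $\max(\wt d_n,\wt d_{n+1})$ has a constant value $\wt H$. Taking $n=N$
and $n=N+2$ we find $H+L_{N+2}\le\wt H\le H+L_{N+1}$, a contradiction.

Now let $\rho>0$. For interior $n$ formula \eqref{v1} shows that
\[
d_{n-1}\le d_n\;\Longrightarrow\;d_{n+1}=d_n+\rho,\qquad
d_{n+1}\le d_n\;\Longrightarrow\;d_{n-1}=d_n+\rho,
\]
and \eqref{v2} shows the same for $\wt d$. If $d_{n-1}\le d_n$ then also
$\wt d_{n-1}\le\wt d_n$, and the first implication gives $\ell_n=0$. If
$\wt d_{n+1}\le\wt d_n$ then also $d_{n+1}\le d_n$, and the second gives
$\ell_{n-1}=0$. Hence $d_{n-1}>d_n$ and $\wt d_{n+1}>\wt d_n$ for all interior
$n$. The two implications now yield
\[
d_{j+1}-d_j=-\rho,\qquad\wt d_{j+1}-\wt d_j=\rho,\qquad\ell_j=2\rho
\qquad(N-2\le j\le N+1).
\]
So $q_{N-2},\ldots,q_{N+1}$ have a common value $q$. The four independent forms
$D_{N-1},D_N,D_{N+1},\Lambda_N$ in $v_{N-2},\ldots,v_{N+2}$ then have
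coefficients in $\CC(q^k)$. Therefore $v_{N+1}/v_N$ lies in $\CC(q^k)$, and its
degree is an integer multiple of $2\rho$. But its degree is $-\rho$.\qed

\begin{lemma}
\label{coef}
There are constants $q,b,\wt b$ and $c,e\ne0$ such that, for all large $n$,
\[
q_n=q,\quad b_n=bq^n,\quad c_n=cq^{2n-1},\quad\wt b_n=\wt b,\quad e_n=e.
\]
\end{lemma}
\Proof
By Lemma \ref{compat} we can write $\Lambda_n=\la D_{n+1}+\mu D_n+\nu D_{n-1}$
with $\la,\mu,\nu\in\KK$ depending on $n$. This means
\begin{align}
A_n^-&=\la A_{n+1},\label{e1}\\
b_{n+1}A_n^-+\de_n&=\la\de_{n+1}+\mu A_n,\label{e2}\\
c_{n+1}A_n^-+b_n\de_n+C_n^-&=\la C_{n+1}+\mu\de_n+\nu A_{n-1},\label{e3}\\
c_n\de_n+b_{n-1}C_n^-&=\mu C_n+\nu\de_{n-1},\label{e4}\\
c_{n-1}C_n^-&=\nu C_{n-1}.\label{e5}
\end{align}
From \eqref{e5}, \eqref{e4} and \eqref{e1} we get $\deg(\nu-c_n)<0$,
$\deg\mu\le0$ and $\deg\la<\ell_n$. So the leading terms in \eqref{e3} give
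$c_{n+1}X_n^-=c_nX_{n-1}$. Thus, for large $n$, $q_n$ has a constant value $q$
and $c_{n+1}=q^2c_n$.

With $z:=q^{k-n}$ we now have $\la=1$ and
\begin{gather*}
A_{n-1}=1-z,\quad A_n=1-\frac zq\,,\quad A_n^-=1-\frac z{q^2}\,,\\
C_{n-1}=c_{n-1}-\frac{e_{n-1}}{qz}\,,\quad C_n=c_n-\frac{e_n}z\,,\quad
C_n^-=c_n-\frac{qe_n}z\,,\quad C_{n+1}=c_{n+1}-\frac{qe_{n+1}}z\,.
\end{gather*}
By \eqref{e2} and \eqref{e5}, $\mu$ and $\nu$ are rational in $z$ and regular at
$0$. The residues at $0$ in \eqref{e3} give $e_{n+1}=e_n=:e$ for large $n$, and
then \eqref{e5} gives $\nu=c_n$. By \eqref{e2} the only possible pole of $\mu$
on the Riemann sphere is $z=q$. By \eqref{e4} it is $z=e/c_n$. These points
differ for large $n$, so $\mu$ is constant. Now \eqref{e2} and \eqref{e4} become
\[
\mu=q^{-1}b_{n+1}=b_n+\wt b_{n+1}-\wt b_n,\qquad
\mu=qb_{n-1}=b_n-\wt b_n+\wt b_{n-1}.
\]
So for large $n$ the number $b_n-qb_{n-1}$ equals both
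$q(\wt b_n-\wt b_{n-1})$ and $\wt b_n-\wt b_{n-1}$. Since $q\ne1$, all three
vanish.\qed
\medskip

\noindent{\bf Proof of Theorem \ref{tail}}\quad
Put
\[
G_k(t):=\sum_{n\ge0}q^{-\binom n2}u_n(k)\,t^n,\qquad
f(t):=1+bt+ct^2,\qquad\wt f(t):=1+q\wt bt+q^2et^2,
\]
and factor $f(t)=(1+\al t)(1+\be t)$. By Lemma \ref{coef}, formulas \eqref{I}
and \eqref{II} give
\begin{equation}
f(t)G_k(t)\equiv t\,G_{k-1}(t/q),\qquad
\wt f(q^{-k}t)G_k(t)\equiv q^{1-k}t\,G_{k-1}(t),
\label{G}
\end{equation}
modulo polynomials of degree at most some $n_0$ independent of $k$. All terms
are $O(t^k)$, so for $k>n_0$ these are equalities. Let $h$ be the formal power
series, with $h(0)=1$, for which $G_{n_0}=g_{n_0}$ in the notation \eqref{gk}.
The first equality gives $G_k=g_k$ for $k\ge n_0$. The second then gives
\begin{equation}
\wt f(t)h(t)=f(t)h(qt).
\label{h}
\end{equation}
By downward induction on $k$, the first congruence in \eqref{G} shows that each
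$G_k-g_k$ is a polynomial. For $k=0$ it shows that $fG_0$ is a polynomial. Hence
$h=fg_0$ is a polynomial.

We claim that $h(t)=(-\al t;q)_i\,(-\be t;q)_j$ for some $i,j\ge0$. If $h\ne1$,
choose a factor $1+\gamma t$ of $h$ such that $1+\gamma t/q$ is not a factor.
Then $1+\gamma t$ does not divide $h(qt)$, so by \eqref{h} it divides $f$. Say
$\gamma=\be$. Then $h(t)/(1+\be t)$ satisfies \eqref{h} with $\be$ replaced by
$q\be$ in $f$, and the claim follows by induction on the degree.

If $i,j\ge1$ then $G_0$ would be a polynomial, so $P_n(0)=0$ for all large $n$.
This is impossible. After a possible interchange of $\al$ and $\be$ we thus have
$h(t)=(-\be t;q)_m$. Hence $P_n=q^{\binom n2}R_n$ for large $n$. Successive
division with remainder, together with \eqref{Rrec}, extends this to all
$n\ge0$ with $2n>m-2$.\qed

\section{The five families}
\label{five}
From now on $q>0$, $q\ne1$ and $a_n=q^n$.

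\begin{lemma}
\label{pos}
If $\{P_n(x)\}$ and $\{P_n(q^nx)\}$ are orthogonal, then the parameters in
Theorem \ref{tail} satisfy the restrictions on $\al,\be$ listed in Theorem
\ref{main}, whatever the value of $m$.
\end{lemma}
\Proof
Since \eqref{geo} holds for large $n$, the sum $\al+\be$ is real and
$\al\be>0$. If $m\ge1$ then $g_0$ has its only pole at $-1/\al$, so
$P_{n+1}(0)=-\al q^nP_n(0)\ne0$ for large $n$. Hence $\al,\be$ are real and
$s>0$. Let $m\ge2$. After a real dilation we have $\al=-1$. By \eqref{CD} and
\eqref{low}, for large $n$,
\[
0<r_{n,0}\,(r_{n+1,1}-r_{n,1})=q^{-n}(1-sq)\,(sq^2;q)_{m-2}^2.
\]
So $sq<1$. By \eqref{dual} the same argument applies with $(s,q)$ replaced by
$(sq^m,q^{-1})$. This gives $sq^{m-1}<1$.\qed
\medskip

Let $m\le4$ and let $\al,\be$ satisfy these restrictions. Then $R_n$ has degree
$n$ for all $n\ge1$. Only the case $m=4$, $n=1$ needs checking, and there
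\eqref{low} gives the leading coefficient $1-s^2q^4$, which is positive by
\eqref{range}. Put $P_0:=1$, and let $P_n$ be the monic multiple of $R_n$ for
$n\ge1$. By \eqref{Rrec} and division with remainder, this is the only system
with these parameters that can occur in Theorem \ref{tail}.

Formula \eqref{Rrec} gives \eqref{rec} for $n\ge2$ with the coefficients
\eqref{geo}, except for the factor $1-s^2q^4$ in $c_2$ when $m=4$. The remaining
coefficients are defined by
\[
P_1=x-b_0,\qquad P_2=(x-b_1)P_1-c_1.
\]
For $m=0,1$ we have $R_0=1$, and $R_1=x-\al-\be$ and $R_1=x-\al$, respectively.
For $m=2,3,4$ and $\al=-1$ we read off from \eqref{low}:
\[
\begin{array}{c|c|c}
m&P_1(x)&P_2(x)\\\hline
2&x+1-sq&x^2+(1+q)x+q(1-sq)\\
3&x+(sq;q)_2&x^2+(1+q-sq^2)x+q(sq;q)_2\\
4&x+(sq;q)_3/(1-s^2q^4)&x^2+(1+q)(1-sq^2)x+q(sq;q)_3
\end{array}
\]
This yields the values in Theorem \ref{main}. All $c_n$ are positive, so
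$\{P_n(x)\}$ is orthogonal. The restrictions on the parameters are invariant
under $(\al,\be,q)\mapsto(\al,q^m\be,q^{-1})$. By \eqref{dual} the system
$\{P_n(q^{n-1}x)\}$ is therefore orthogonal, and so is $\{P_n(q^nx)\}$.

To finish the proof of Theorem \ref{main} it remains to exclude $m\ge5$.

\section{Computations excluding $m\ge5$}
\label{exclude}
Suppose that both systems are orthogonal and that $m\ge5$. Normalize $\al=-1$.
Write $m=2d+1$ or $m=2d+2$, so $d\ge2$, and put
\[
p:=q^{-1},\qquad[j]:=\frac{1-p^j}{1-p}\,,\qquad\si:=sq^{d+1}.
\]
By Lemma \ref{pos} we have $0<\si<\min(q^d,q^{d+2-m})$, hence
\begin{equation}
0<\si<\min(p,q)<1.
\label{small}
\end{equation}
By \eqref{low} there are nonzero constants $\kappa_0,\kappa_1$, independent of
$j$, with
\begin{equation}
r_{j,0}=\kappa_0,\qquad r_{j,1}=\kappa_1\big([j]+sq^{m-1-j}[m-2-j]\big).
\label{low2}
\end{equation}

By Theorem \ref{tail} the polynomials $P_{d+2},P_{d+1}$ are multiples of
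$R_{d+2},R_{d+1}$. Since $\deg R_d\le d$, formula \eqref{Rrec} shows that $R_d$
is a nonzero multiple of $P_d$. By \eqref{Rrec} and \eqref{dual}, modulo
$R_d(x)$ the polynomial $R_{d-1}(x)$ is a constant multiple of $R_{d+1}(x)$, and
$R_{d-1}(px)$ is a constant multiple of $R_{d+1}(qx)$. Now take polynomials of
degree less than $d$ such that
\[
\Phi\in\operatorname{span}\{R_{d+1}(x),R_d(x),R_{d-1}(x)\},\qquad
\Psi\in\operatorname{span}\{R_{d+1}(qx),R_d(x),R_{d-1}(px)\}.
\]
By \eqref{rec} and \eqref{rec2} they are constant multiples of $P_{d-1}(x)$ and
$P_{d-1}(px)$, respectively. Hence their coefficients of $x^0$ and $x^1$ satisfy
\begin{equation}
\Delta:=\frac{\Phi_0\Psi_1-p\,\Phi_1\Psi_0}{1-p}=0.
\label{Delta}
\end{equation}
We show that this contradicts \eqref{small}. A nonzero factor common to
$\Phi_0,\Psi_0$, or to $\Phi_1,\Psi_1$, may be dropped.

\subsection*{The case $m=2d+1$}
By \eqref{gk2},
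\[
g_d(t)=q^{-\binom d2}\,\frac{t^d}{1-t}\,\prod_{j=1}^d\frac{1-\si p^jt}{1-p^jt}\,,
\]
so $r_{d-1,d}=\si^dr_{d,d}$. We can therefore take
\[
\Phi=R_{d-1}(x)-\si^dR_d(x),\qquad\Psi=q^dR_{d-1}(px)-\si^dR_d(x).
\]
With $U:=[d]+\si p[d-1]$ and $V:=[d-1]+\si[d]$, formula \eqref{low2} gives
\[
\Phi_0=1-\si^d,\quad\Psi_0=q^d-\si^d,\quad
\Phi_1=V-\si^dU,\quad\Psi_1=q^{d-1}V-\si^dU.
\]
Since $[d]V-[d-1]U=\si([d]+p^d[d-1])$, we find
\[
\Delta=\si^{d+1}\Big((\si^{d-1}-q^{d-1})[d]+p(\si^d-1)[d-1]\Big).
\]
This is negative by \eqref{small}, contrary to \eqref{Delta}.

\subsection*{The case $m=2d+2$}
Put $n:=d+1\ge3$, $\ep:=\si^n$ and $S:=1+\si+\cdots+\si^{n-1}$. The leading term
of $g_n$ at $\iy$ gives $s\,r_{n-2,n}=-\ep\,r_{n,n}$. Furthermore
\[
g_{n-1}(t)=q^{-\binom{n-1}2}\,t^{n-1}\prod_{j=0}^{n-1}\frac{1-\si p^jt}{1-p^jt}\,.
\]
So, up to the factor $q^{-\binom{n-1}2}$, the coefficients of $x^{n-1}$ in
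$R_n$, $R_{n-1}$ and $s\ep^{-1}R_{n-2}$ are $(1-\si)[n]$, $1-\ep$ and
$p(1-\si)[n]$. With $\tau:=[2][n]/S$ we can therefore take
\begin{align*}
\Phi&=R_n(x)+s\ep^{-1}R_{n-2}(x)-\tau R_{n-1}(x),\\
\Psi&=p^nR_n(qx)+q^ns\ep^{-1}R_{n-2}(px)-\tau R_{n-1}(x).
\end{align*}
Put
\[
\theta:=\frac{p[n-2]}{[n]}\,,\quad U:=1+\theta\si,\quad V:=\si(\theta+\si),
\quad\tau':=\frac{[2][n-1](1+\si)}S\,,
\]
and note that $1+\theta=[2][n-1]/[n]$. After division by $\kappa_0$ and
$\kappa_1[n]$, formula \eqref{low2} gives
\begin{equation}
\begin{aligned}
\Phi_0&=1+p^n\si/\ep-\tau,&\qquad\Phi_1&=U+p^{n-1}V/\ep-\tau',\\
\Psi_0&=p^n+\si/\ep-\tau,&\qquad\Psi_1&=p^{n-1}U+V/\ep-\tau'.
\end{aligned}
\label{four}
\end{equation}
Through \eqref{four} we regard $\Delta$ as a rational function of $\si$. It has
no positive pole. The next lemma shows that \eqref{Delta} contradicts
\eqref{small}, and so completes the proof of Theorem \ref{main}.

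\begin{lemma}
The only zero of $\Delta$ in $(0,1)$ is $\si=\min(p,q)$.
\end{lemma}
\Proof
Substitution in \eqref{four} shows that $\Phi_0=\Phi_1=0$ at $\si=p$, and that
$\Psi_0=\Psi_1=0$ at $\si=q$. So $p$ and $q$ are zeros of $\Delta$. At $\si=1$
we have
\begin{align*}
\Phi_0=\Psi_0&=-\frac1n\sum_{i=0}^{n-1}(1-p^i)(1-p^{n-i})<0,\\
\Phi_1=\Psi_1&=-\frac{1+\theta}n\sum_{i=0}^{n-1}(1-p^i)(1-p^{n-1-i})<0,
\end{align*}
so $\Delta(1)=\Phi_0\Phi_1>0$. Multiplying out we get
\begin{multline*}
\Delta=[2]p^{n-1}U+\ep^{-1}\big([2n]V-p[2n-2]\si U\big)
+\tau\big(p[n-2]U-\ep^{-1}[n]V\big)\\
-\tau'\big([n+1]-\ep^{-1}p[n-1]\si\big)+\tau\tau'.
\end{multline*}
Here $(1-\ep)\tau=[2][n](1-\si)$ and $(1-\ep)\tau'=[2][n-1](1-\si^2)$. Hence
\[
K(\si):=\ep(1-\ep)^2\Delta=K_0+K_1\si^n+K_2\si^{2n}+K_3\si^{3n},
\]
where, with $*$ denoting coefficients that we do not need,
\begin{align*}
K_0&=*\,\si^2+[2]\big([n]+p^n[n-1]\big)\si^3,\\
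K_1&=2[2]\big(p^{n-1}+p[n][n-2]\big)+*\,\si+*\,\si^2
+p[2]\big([n-1]^2+[n][n-2]\big)\si^3,\\
K_2&=[2]\big((1+p^{n-1})[n]-3p^{n-1}\big)+*\,\si+*\,\si^2,\\
K_3&=[2]p^{n-1}(1+\theta\si).
\end{align*}
To obtain these we used $[n]-p[n-2]=1+p^{n-1}$, $[n]+p[n-2]=[2][n-1]$ and
$[n-1][n+1]=[n]^2-p^{n-1}$. All coefficients written out are positive. For $K_2$
this holds because $(1+p^{n-1})[n]\ge2np^{n-1}$ by the inequality of the
arithmetic and geometric means.

Thus $K$ can have negative coefficients only at the exponents $2$, $n+1$, $n+2$,
$2n+1$ and $2n+2$, and $2$ is the lowest exponent that can occur. So there are
at most $1+2+2=5$ changes of sign. By Descartes' rule $K$ has at most five
positive zeros, counted with multiplicity. Two of them lie at $\si=1$. Since
$\Delta$ is positive both at $\si=1$ and for large $\si$, the number of zeros in
$(1,\iy)$ is even. One of them is $\max(p,q)$, so there are at least two. This
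leaves at most one zero in $(0,1)$, and $\min(p,q)$ is such a zero.\qed

\end{document}
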